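\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newcommand{\vare}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Reach}{\operatorname{Reach}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\ex}{\operatorname{ex}}

\title{Excluded minors and quasi-isometry with sublinear error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be a quasi-isometry from a graph $G$ to a locally finite graph $H$ with no $K_t$ minor. We prove that the edges of $H$ can be given bounded non-negative integer lengths in such a way that $\phi$ changes each distance $n$ by only $o(n)$. In particular, a graph that is quasi-isometric to a planar graph is quasi-isometric to one with multiplicative distortion $1+\vare$, for every $\vare>0$. This proves an asymptotic form of a conjecture of Nguyen, Scott and Seymour whenever a minor is excluded, and answers a question of Chang, Conroy, Tan and Zheng.
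\end{abstract}

\section{Introduction}

First, some terminology. Graphs are simple, and are allowed to be infinite. We write $\dist_G(u,v)$ for the distance between $u,v$ in a graph $G$; it is $\infty$ if they are in different components. Let $L\ge 1$ and $C\ge 0$. A map $\phi:V(G)\to V(H)$ is an {\em $(L,C)$-quasi-isometry} if
\begin{itemize}
\item $\dist_H(\phi(u),\phi(v))\le L\dist_G(u,v)+C$ for all $u,v\in V(G)$;
\item $\dist_G(u,v)\le L\dist_H(\phi(u),\phi(v))+C$ for all $u,v\in V(G)$; and
\item every vertex of $H$ has distance at most $C$ from the image of $\phi$.
\end{itemize}
If $w$ gives a non-negative weight to each edge of $H$, then $\dist_{(H,w)}$ is the resulting shortest-path distance, and quasi-isometries to $(H,w)$ are defined in the same way.

The multiplicative constant $L$ loses much more information than the additive constant $C$, and it is natural to try to remove it by adjusting $H$. For trees this can be done, by a theorem of Chepoi, Dragan, Newman, Rabinovich and Vax\`es~\cite{chepoi} and of Kerr~\cite{kerr}. Georgakopoulos (see~\cite{nss}) asked about planar graphs, and Nguyen, Scott and Seymour~\cite{nss} proposed a general statement:

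\begin{thm}\label{conj}
{\bf Conjecture:} Suppose that $\mathcal C$ is a class of connected graphs that is closed under edge-contraction and subdivision. Then every graph with an $(L,C)$-quasi-isometry to a graph in $\mathcal C$ has a $(1,C')$-quasi-isometry to a graph in $\mathcal C$, where $C'$ depends only on $\mathcal C,L,C$.
\end{thm}

Their main result settles the case of bounded path-width, without changing the map:

\begin{thm}\label{nssthm}
Let $\phi$ be an $(L,C)$-quasi-isometry from $G$ to $H$, where $H$ has path-width at most $k$. Then $\phi$ is a $(1,C')$-quasi-isometry from $G$ to $(H,w)$, for some non-negative integer weights $w$ and some $C'$ depending only on $L,C,k$.
\end{thm}

Additive error has since been obtained for cacti by Papasoglu and Swenson~\cite{cacti}, and for graphs with no $K_{2,t}$ minor by Chakraborty and Vax\`es~\cite{cv}. These classes all have bounded tree-width. For planar graphs, the closest earlier work is that of Chang, Conroy, Tan and Zheng~\cite{cctz}. They showed that an $n$-vertex string graph can be approximated by a weighted planar graph with multiplicative distortion $1+\vare$ and additive error $O(\vare^{-4}\log^{17}n)$, and that a similar statement holds for other classes that embed in planar graphs with bounded distortion. They asked whether the additive error can be made independent of $n$.

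We will show that it can, and that the multiplicative constant can be removed in the limit, for every excluded minor. Let us call $\sigma:[0,\infty)\to[0,\infty)$ {\em sublinear} if it is non-decreasing and $\sigma(x)/x\to 0$ as $x\to\infty$. Our main result is:

\begin{thm}\label{main}
For all $L,C,t$ there exist an integer $W$ and a sublinear function $\sigma$ with the following property. Let $\phi$ be an $(L,C)$-quasi-isometry from a graph $G$ to a locally finite graph $H$ with no $K_t$ minor. Then there exists $w:E(H)\to\{0,1,\ldots,W\}$ such that
$$\left|\dist_{(H,w)}(\phi(u),\phi(v))-\dist_G(u,v)\right|\le \sigma(\dist_G(u,v))$$
for all $u,v$ in the same component of $G$.
\end{thm}

Here $W$ and $\sigma$ do not depend on the sizes or degrees of the graphs. The next version does not need local finiteness.

\begin{thm}\label{classes}
For all $L,C,t$ and $\vare>0$ there exists $C'$ with the following property. Suppose that there is an $(L,C)$-quasi-isometry from a graph $G$ to a graph $H$ with no $K_t$ minor. Then there is a $(1+\vare,C')$-quasi-isometry from $G$ to a subdivision of a graph $\Gamma$, where every finite subgraph of $\Gamma$ is a minor of $H$. If $H$ is locally finite, then $\Gamma$ can be obtained from $H$ by contracting edges. The subdivision and the map can be chosen independently of $\vare$.
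\end{thm}

So \ref{conj} is true, with $1+\vare$ in place of $1$, for every class of locally finite graphs that excludes some $K_t$ as a minor. This includes planar graphs, graphs on a fixed surface, and graphs of tree-width at most $k$, with no increase in the genus or in $k$. We make no claim that $\sigma$ can be taken to be bounded, which is what \ref{conj} itself asks for.

A {\em string graph} is the intersection graph of a set of curves in the plane. Davies~\cite{davies}, and independently Chang, Conroy, Tan and Zheng~\cite{cctz}, proved that there are absolute constants $L,C$ such that every finite string graph has an $(L,C)$-quasi-isometry to a finite planar graph. With \ref{classes}, this answers the question from~\cite{cctz}:

\begin{thm}\label{string}
For all $\vare>0$ there exists $C$ such that for every finite string graph $G$, there is a weighted planar graph $(H,w)$ with $V(G)\subseteq V(H)$ and
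$$\dist_G(u,v)\le \dist_{(H,w)}(u,v)\le (1+\vare)\dist_G(u,v)+C$$
for all $u,v\in V(G)$.
\end{thm}

Some hypothesis on $H$ is needed in \ref{main}. Davies, Hatzel and Hickingbotham~\cite{dhh} showed that, for general graphs, reweighting cannot achieve additive error. We finish the paper with a short example in the same spirit, which shows that it cannot achieve any fixed multiplicative constant, even for graphs of degree four.

\begin{thm}\label{example}
For all $M\ge 1$ there exists $L$ such that for all $C\ge 0$ there are finite graphs $G,H$ with the same vertex set, where $H$ is $4$-regular and the identity is an $(L,0)$-quasi-isometry from $G$ to $H$, but the identity is not an $(M,C)$-quasi-isometry from $G$ to $(H,w)$ for any non-negative real weights $w$.
\end{thm}

Thus a minor-closed class of finite graphs satisfies the conclusion of \ref{main} if and only if it is not the class of all finite graphs.

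\section{Lowering weights}

In this section and the next three, $H$ is a connected graph, and $\dist$ means $\dist_H$. The words ``length'', ``distance'' and ``within'' always refer to numbers of edges. A walk {\em passes within $D$} of a vertex or set if one of its vertices is within distance $D$ of it. We write $w(P)$ for the total weight of a walk $P$, and abbreviate $\dist_{(H,w)}$ to $d_w$. For the moment we forget $G$, and work with a pseudometric $d$ on $V(H)$ that we wish to approximate.

Let $W,C\ge 1$ be integers, and let $a:E(H)\to\{1,\ldots,W\}$. A walk $x_0,\ldots,x_n$ of $H$ is a {\em track} if, for $0\le i\le j\le k\le n$,
$$d(x_i,x_j)+d(x_j,x_k)\le d(x_i,x_k)+C\qquad\text{and}\qquad a(x_i,\ldots,x_j)\le d(x_i,x_j)+C.$$
Subwalks and reversals of tracks are tracks, and a track with ends $u,v$ has length at most $d(u,v)+C$. We call $(H,d,a)$ a {\em $(W,C)$-frame} if $d\le W\dist$ and every two vertices are joined by a track.

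Given a frame, a {\em weighting} is an integer-valued function $w$ on $E(H)$ with $a\le w\le W$. Thus $\dist\le d_w\le W\dist$. A weighting $w$ is {\em $(\lambda,D)$-safe} if $d_w\ge \lambda d-D$. Most of the paper is devoted to proving the following.

\begin{thm}\label{sandwich}
For all integers $t,W,C\ge 1$ and all $\vare\in(0,1]$ there exists $C'$ with the following property. Let $(H,d,a)$ be a $(W,C)$-frame, where $H$ has no $K_t$ minor, and let $b$ be a $(1+\vare,C)$-safe weighting. Then there is a weighting $w\le b$ with
$$d-C'\le d_w\le (1+2\vare)d+C'.$$
\end{thm}

It is important that $w$ lies between $a$ and $b$. This will let us apply \ref{sandwich} repeatedly, and trap one weighting between better and better approximations.

Here is the plan of the proof. We start from $b$ and only ever lower weights. So an upper bound on $d_w$, once obtained, is never lost, and the difficulty is to stay safe. There are two safe operations. We can make a single track have the right weight; or we can choose a root, and correct all at once the distances from vertices to nearby small balls that cut them off from the root. The first is what one would do in a grid, and the second is what one would do in a tree. We will show that, when a minor is excluded, these two are enough. Every track breaks into pieces of two sorts. Pieces of the first sort can be replaced by members of one sparse family of tracks. Each piece of the second sort is at a place where the track is ``pinched'' by at most $t$ small balls; and at one of $t+1$ scales, those balls that are nearby look like a single ball, so the second operation applies.

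For the rest of this section, fix a $(W,C)$-frame $(H,d,a)$, a real number $\lambda\in[1,2]$, and an integer $D\ge C$. Both operations depend on correcting the distances from one vertex. Distances from a root are also the basis of the results for trees~\cite{chepoi,kerr}, and the greedy rule below is like the one used along a path in~\cite{pach}.

\begin{thm}\label{root}
Let $w$ be a $(\lambda,D)$-safe weighting, let $y\in V(H)$, and let $E_0\subseteq E(H)$. Then there is a weighting $w^*\le w$, equal to $w$ outside $E_0$, such that for every vertex $x$:
\begin{itemize}
\item $d_{w^*}(y,x)\ge \lambda d(y,x)-D$; and
\item $d_{w^*}(y,x)\le \lambda d(y,x)+4C$, if some track from $y$ to $x$ has all its edges in $E_0$.
\end{itemize}
\end{thm}
\Proof
Let $f(x)=\lceil \lambda d(y,x)\rceil$, and let $a'$ equal $a$ on $E_0$ and $w$ elsewhere. The {\em value} of a walk $y=x_0,\ldots,x_n$ is $s_n$, where $s_0=0$ and
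$$s_i=\med\big(s_{i-1}+a'(x_{i-1}x_i),\ f(x_i),\ s_{i-1}+w(x_{i-1}x_i)\big),$$
and $\med$ denotes the median of three numbers. Let $F(x)$ be the least value of a walk from $y$ to $x$. This is a non-negative integer, and $F(y)=0$. Since the median is monotone, every edge $ux$ satisfies
$$F(x)\le \med\big(F(u)+a'(ux),\ f(x),\ F(u)+w(ux)\big);$$
and each $x\ne y$ has a neighbour $u$ for which equality holds. Choose one such $u$ and call it the {\em parent} of $x$. Then $F(u)\le F(x)-a'(ux)<F(x)$, so following parents leads to $y$.

Define $w^*(ux)=\max(a'(ux),|F(u)-F(x)|)$. Then $a'\le w^*\le w$. Every edge $ux$ has $w^*(ux)\ge |F(u)-F(x)|$, with equality if $u$ is the parent of $x$, and so $d_{w^*}(y,x)=F(x)$ for all $x$.

For the first bullet, let $P$ be the path from $y$ to $x$ given by the parents, and let $u$ be its last vertex with $F(u)\ge f(u)$. At each later vertex $F<f$, and so the median equals its third argument. Hence
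$$F(x)=F(u)+w(P[u,x])\ge \lambda d(y,u)+\lambda d(u,x)-D\ge \lambda d(y,x)-D.$$
For the second, let $y=x_0,\ldots,x_n=x$ be a track with edges in $E_0$, and choose $k$ maximum with $F(x_k)\le f(x_k)$. For $i>k$ we have $F(x_i)>f(x_i)$, and so $F(x_i)\le F(x_{i-1})+a(x_{i-1}x_i)$. Hence
$$F(x)\le \lambda d(y,x_k)+1+d(x_k,x)+C\le \lambda(d(y,x)+C)+C+1\le \lambda d(y,x)+4C.$$
This proves \ref{root}.~\bbox

We say that $w'$ {\em differs from $w$ only inside} a set $Z\subseteq V(H)$ if $w'(e)=w(e)$ for every edge $e$ that does not have both ends in $Z$. By cutting a path at its first and last vertices in $Z$, we see:

\begin{thm}\label{inside}
Let $w$ be a $(\lambda,D)$-safe weighting, and let $w'$ be a weighting that differs from $w$ only inside $Z$. If $D'\ge 0$ and $d_{w'}(u,v)\ge \lambda d(u,v)-D'$ for all $u,v\in Z$, then $w'$ is $(\lambda,D'+2D)$-safe.
\end{thm}

Here is the first operation.

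\begin{thm}\label{onetrack}
Let $w$ be a $(\lambda,D)$-safe weighting, and let $Q$ be a track with ends $y,z$. Then there is a $(\lambda,9D)$-safe weighting $w'\le w$, differing from $w$ only inside $V(Q)$, with $d_{w'}(y,z)\le \lambda d(y,z)+4C$.
\end{thm}
\Proof
Let $w'$ be given by \ref{root} with $E_0=E(Q)$. If $y,u,v$ occur in this order on $Q$, then
$$d_{w'}(u,v)\ge d_{w'}(y,v)-d_{w'}(y,u)\ge \lambda(d(y,v)-d(y,u))-D-4C\ge \lambda d(u,v)-7D.$$
By \ref{inside}, this proves \ref{onetrack}.~\bbox

The second operation is as follows. From now on, $\kappa=42W^2$.

\begin{thm}\label{guard}
Let $w$ be a $(\lambda,D)$-safe weighting, and let $\rho,R$ be integers with $D\le\rho\le R$. Let $y\in V(H)$, and let $U$ be a set of vertices, all within distance $R$ of $y$. Then there is a $(\lambda,\kappa\rho)$-safe weighting $w'\le w$ such that:
\begin{itemize}
\item $w'$ differs from $w$ only inside the set of vertices within distance $\kappa\rho$ of $U$; and
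\item if $q\in U$ and $\dist(u,q)\le\rho$, and every walk of length at most $\kappa R$ from $u$ to $y$ passes within $D$ of $q$, then $d_{w'}(u,q)\le \lambda d(u,q)+\kappa D$.
\end{itemize}
\end{thm}
\Proof
Let $w^*$ be given by \ref{root} with $E_0=E(H)$, and let $F(x)=d_{w^*}(y,x)$. Thus, for all $x$,
$$\lambda d(y,x)-D\le F(x)\le \lambda d(y,x)+4D.$$
Let $Z$ be the set of vertices $x$ for which there exists $q_x\in U$ such that $3WD\le \dist(x,q_x)\le 3W\rho$ and every walk of length at most $\kappa R/2$ from $x$ to $y$ passes within $D$ of $q_x$. Let $w'$ equal $w^*$ on the edges with both ends in $Z$, and $w$ on the others. Then $w^*\le w'\le w$, and the first bullet holds.

\claim{1}{The second bullet holds.}
Let $u,q$ be as in that bullet, and let $P$ be a path from $u$ to $y$ of least $w^*$-weight. Its length is at most $W\dist(u,y)\le 2WR\le \kappa R/2$, so it has a vertex $p$ within distance $D$ of $q$. The length of $P[u,p]$ is at most $W\dist(u,p)\le 2W\rho$, and so all its vertices are within distance $3W\rho$ of $q$.

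Let $p'$ be the first vertex of $P$ within distance $3WD$ of $q$. Suppose that $p'\ne u$. Then every vertex $x$ of $P[u,p']$ has distance at least $3WD$ from $q$. A walk of length at most $\kappa R/2$ from $x$ to $y$ must pass within $D$ of $q$, as we see by putting $P[u,x]$ in front of it. So $P[u,p']$ has all its vertices in $Z$. Hence, whether or not $p'=u$,
$$d_{w'}(u,p')\le F(u)-F(p')\le \lambda d(u,p')+5D.$$
Since $d(p',q)$ and $d_{w'}(p',q)$ are at most $3W^2D$, it follows that $d_{w'}(u,q)\le \lambda d(u,q)+14W^2D$. This proves (1).

\bigskip
It remains to check safety. Let $u,v\in Z$, and now let $P$ be a path from $u$ to $v$ of least $w'$-weight. Every vertex of $Z$ is within distance $4WR$ of $y$. So $P$ has length at most $8W^2R$, and a track from $u$ or $v$ to $y$ has length at most $4W^2R+C\le 5W^2R$.

\claim{2}{For each $x\in V(P)\cap Z$ there exists $z\in\{u,v\}$ with $w'(P[z,x])\ge \lambda d(z,x)-19W^2\rho$.}
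Suppose that $p\in V(P[u,x])$ and $p'\in V(P[x,v])$ are both within distance $D$ of $q_x$. Then $P[p,p']$ contains $x$, and so has length at least $2(3WD-D)>2WD\ge d_{w'}(p,p')$, contrary to the choice of $P$. Thus we may choose $z\in\{u,v\}$ such that $P[x,z]$ does not pass within $D$ of $q_x$.

Follow $P[x,z]$ by a track from $z$ to $y$. This walk has length at most $13W^2R\le \kappa R/2$, so some vertex $p$ of the track is within distance $D$ of $q_x$. Now
$$\lambda d(z,p)\le \lambda(d(z,y)-d(p,y)+C)\le F(z)-F(p)+7D.$$
Since $\dist(p,x)\le 4W\rho$, we have $\lambda d(p,x)\le 8W^2\rho$ and $F(x)-F(p)\le 4W^2\rho$. Therefore $\lambda d(z,x)\le F(z)-F(x)+19W^2\rho$. But $F(z)-F(x)\le w'(P[z,x])$, because $w^*\le w'$. This proves (2).

\bigskip
Let $x$ be the last vertex of $P$ in $Z$ that satisfies the inequality of (2) with $z=u$. (It exists, since $u$ is such a vertex.) If $x\ne v$, let $x'$ be the next vertex of $P$ in $Z$; this satisfies the inequality with $z=v$. Either $P[x,x']$ is a single edge, or $w'=w$ on all its edges, and in both cases $w'(P[x,x'])\ge \lambda d(x,x')-2WD$. Adding, we obtain $w'(P)\ge \lambda d(u,v)-40W^2\rho$; and this also holds if $x=v$. By \ref{inside}, $w'$ is $(\lambda,\kappa\rho)$-safe. This proves \ref{guard}.~\bbox

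Operations that are far apart can be done simultaneously, at a small cost in $\lambda$.

\begin{thm}\label{patch}
Let $\Lambda\ge 1$ be an integer, and let $Z_i\;(i\in I)$ be sets of vertices, pairwise at distance more than $\Lambda$. Let $w$ and $w_i\;(i\in I)$ be $(\lambda,D)$-safe weightings, where $w_i\le w$ and $w_i$ differs from $w$ only inside $Z_i$. Then the pointwise minimum $w'$ of all these weightings is $(\lambda-2D/\Lambda,D)$-safe.
\end{thm}
\Proof
Let $P$ be a path with ends $u,v$ and length $n$. We may assume that $w'(P)<\lambda d(u,v)$, and so $n\le 2d(u,v)$. Divide $P$ into at most $n/\Lambda+1$ subpaths of length at most $\Lambda$. Each of them meets at most one $Z_i$, and so on its edges $w'$ agrees with a $(\lambda,D)$-safe weighting. Hence
$$w'(P)\ge \lambda d(u,v)-(n/\Lambda+1)D\ge (\lambda-2D/\Lambda)d(u,v)-D.$$
This proves \ref{patch}.~\bbox

\section{Changing the scale}

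We use two known theorems about graphs with an excluded minor. The first says that such a graph still has an excluded minor when viewed at a larger scale. It follows from the shortcut partition theorem of Chang, Conroy, Le, Milenkovi\'c, Solomon and Than~\cite[Theorem 1.2]{shortcut}, taking their parameter $\vare$ to be $\delta$ divided by the diameter of $H$. (If $\delta$ is at least the diameter, one part suffices.)

\begin{thm}\label{shortcut}
For all $t$ there is an integer $h\ge 1$ with the following property. Let $H$ be a finite connected graph with no $K_t$ minor, and let $\delta\ge 1$ be an integer. Then $V(H)$ has a partition into sets, each inducing a connected subgraph of diameter at most $\delta$, such that when these subgraphs are contracted, every two vertices at distance at most $2\delta$ in $H$ have images at distance at most $h$.
\end{thm}

We keep this meaning of $h=h(t)$ from now on. A {\em $\delta$-sketch} of $H$ is a pair $(\Gamma,\pi)$, where $\Gamma$ is a graph and $\pi:V(H)\to V(\Gamma)$, such that:
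\begin{itemize}
\item every finite subgraph of $\Gamma$ is a minor of $H$;
\item if $\dist(u,v)\le 2\delta$ then $\dist_\Gamma(\pi(u),\pi(v))\le h$;
\item $\dist(u,v)\le 2\delta(\dist_\Gamma(\pi(u),\pi(v))+1)$ for all $u,v\in V(H)$; and
\item every vertex of $\Gamma$ is within distance $h$ of the image of $\pi$.
\end{itemize}

\begin{thm}\label{sketch}
Every connected graph $H$ with no $K_t$ minor has a $\delta$-sketch $(\Gamma,\pi)$, for each integer $\delta\ge1$. If $H$ is locally finite, we may take $\Gamma$ to be a contraction of $H$, and $\pi$ the natural map.
\end{thm}
\Proof
For finite $H$ this is immediate from \ref{shortcut}. In general, apply \ref{shortcut} to each finite connected subgraph $F$ of $H$, obtaining $(\Gamma_F,\pi_F)$. Take an ultrafilter on the set of these subgraphs such that each of them is contained in almost all $F$. For fixed $u,v$ we have $\dist_F(u,v)=\dist(u,v)$ for almost all $F$.

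If $H$ is locally finite, put $u,v$ in the same part when $\pi_F(u)=\pi_F(v)$ for almost all $F$. Each ball of $H$ is finite, so on that ball this partition agrees with the partition of almost every $F$. Hence it satisfies the conclusion of \ref{shortcut}, and we contract its parts.

Otherwise, let $\Gamma^*$ be the ultraproduct of the graphs $\Gamma_F$, and let $\pi$ be induced by the maps $\pi_F$. Each finite subgraph of $\Gamma^*$ is isomorphic to a subgraph of some $\Gamma_F$, and so is a minor of $H$. Also, $\pi(u),\pi(v)$ have distance at most $k$ if and only if $\pi_F(u),\pi_F(v)$ do for almost all $F$. So the first three conditions hold. They still hold after we delete all vertices at distance more than $h$ from the image of $\pi$, and then the fourth holds too. This proves \ref{sketch}.~\bbox

Suppose that $V(\Gamma)$ is linearly ordered. For $z\in V(\Gamma)$, let $\Reach_r(z)$ be the set of all $z'$ such that $z'$ is the least vertex of some path of length at most $r$ from $z$ to $z'$. So $z$ is the greatest member of $\Reach_r(z)$; and if a walk of length at most $r$ contains $z$, then its least vertex is in $\Reach_r(z)$. The second theorem we need is that ``weak colouring numbers'' are bounded; see van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz~\cite{wcol}. It is proved there for finite graphs, and the infinite case follows by compactness.

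\begin{thm}\label{wcol}
For all $t,r$ there exists $\omega(t,r)$ such that the vertex set of every graph with no $K_t$ minor has a linear order in which $|\Reach_r(z)|\le\omega(t,r)$ for every vertex $z$.
\end{thm}

Given a $\delta$-sketch $(\Gamma,\pi)$, the {\em shadow} of $x\in V(H)$ is the set of vertices of $\Gamma$ within distance $h$ of $\pi(x)$. The {\em shadow} of a walk of $H$ is the union of the shadows of its vertices.

\begin{thm}\label{shadow}
Let $(\Gamma,\pi)$ be a $\delta$-sketch of $H$, let $T\ge 1$ be an integer, let $r\ge (T+2)h$, and order $V(\Gamma)$ so that all the sets $\Reach_r(z)$ are finite. Let $Q$ be a walk of $H$ of length at most $T\delta$, with shadow $Y$. Then:
\begin{itemize}
\item two vertices of $H$ whose shadows intersect have distance at most $6h\delta$;
\item if $Q$ passes within $2\delta$ of a vertex $p$, then $\pi(p)\in Y$;
\item every two vertices in $Y$ are joined by a path of $\Gamma[Y]$ of length at most $(T+2)h$; and
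\item $Y$ has a least member, and it belongs to $\Reach_r(z)$ for every $z\in Y$.
\end{itemize}
\end{thm}
\Proof
The first two statements follow from the definition of a sketch, since $2\delta(2h+1)\le 6h\delta$. For the third, we can move between any two vertices of $Q$ in at most $T$ steps along $Q$, each of length at most $\delta$; and for a step from $x$ to $x'$, there is a path of length at most $h$ from $\pi(x)$ to $\pi(x')$ within the shadow of $x$. For the fourth, fix $z\in Y$. By the third statement, for each $z'\in Y$ some member of the finite set $Y\cap\Reach_r(z)$ is at most $z'$. So the least member of this finite set is least in $Y$. This proves \ref{shadow}.~\bbox

In this situation we denote the least vertex of the shadow of $x$ by $\mu(x)$. As a first application we obtain the known fact that graphs with an excluded minor have bounded Assouad--Nagata dimension (see Liu~\cite{liu} for a much sharper result). The argument is the one that Grohe, Kreutzer and Siebertz~\cite{gks} use for neighbourhood covers.

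\begin{thm}\label{cells}
For all $t$ there exists $c$ with the following property. Let $H$ be connected with no $K_t$ minor, and let $\Lambda\ge 1$ be an integer. Then $V(H)$ can be partitioned into sets called {\em cells}, each with a colour in $\{1,\ldots,c\}$, so that every two vertices in the same cell have distance at most $6h\Lambda$, and distinct cells of the same colour have distance more than $\Lambda$.
\end{thm}
\Proof
Let $c=\omega(t,3h)$. Take a $\Lambda$-sketch, ordered as in \ref{wcol} with $r=3h$, and let the cells be the nonempty sets $\mu^{-1}(z)$. The bound $6h\Lambda$ follows from \ref{shadow}. Suppose that $\dist(x,x')\le\Lambda$ and $\mu(x')<\mu(x)$. There is a walk of length at most $3h$ through $\mu(x),\pi(x),\pi(x'),\mu(x')$ within the union of the shadows of $x$ and $x'$, and so $\mu(x')\in\Reach_{3h}(\mu(x))$. Thus each cell is within distance $\Lambda$ of fewer than $c$ earlier cells. We can therefore colour any finite set of cells greedily, and all the cells by compactness. This proves \ref{cells}.~\bbox

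\section{Finding pinches}

In this section, $(H,d,a)$ is a frame, $H$ has no $K_t$ minor, and $m\ge 6h$ and $T,\delta\ge1$ are integers. Let $r=(T+2)h$ and $\omega=\omega(t,4r)$. Fix a $\delta$-sketch $(\Gamma,\pi)$ of $H$, and order $V(\Gamma)$ so that each set $\Reach(z):=\Reach_{4r}(z)$ has at most $\omega$ members. Define $\mu$ as before.

Let $Q$ be a track $x_0,\ldots,x_n$, and write $Q[i,j]$ for $x_i,\ldots,x_j$. An index $i$ is a {\em record} of $Q$ if $\mu(x_i)<\mu(x_k)$ for all $k<i$; in particular $0$ is a record. We call $Q$ {\em descending} if $n\le T\delta$ and $n$ is a record. A record $i$ of a descending track is {\em pinched} if there is a set $X$ of at most $t$ vertices of $H$ with the following property:
\begin{itemize}
\item for all records $i^-,i^+$ with $i^-\le i\le i^+$, every walk of $H$ of length at most $T\delta$ between $x_{i^-}$ and $x_{i^+}$ passes within $m\delta$ of $X$.
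\end{itemize}

The next result says that if many tracks converge quickly, then one of them is pinched. Its first half adapts standard arguments for ``flatness'' in sparse graphs: the use of a $K_{t,t}$ minor goes back to Atserias, Dawar and Kolaitis~\cite{adk}, and Bourneuf and Pilipczuk~\cite{bp} derived a metric form of flatness from weak colouring numbers of partitions. What matters for us is that the size of $X$ does not depend on $T$.

\begin{thm}\label{converge}
There exists $M$, depending only on $t$ and $T$, with the following property. For $1\le k\le M$, let $Q_k$ be a descending track, with records $i_k,j_k$ such that $i_k<j_k\le i_k+m\delta$. Let $z_k$ and $z_k'$ be the values of $\mu$ at positions $i_k$ and $j_k$ of $Q_k$. If $z_1,\ldots,z_M$ are distinct and $z_1',\ldots,z_M'$ are all equal, then $i_k$ is a pinched record of $Q_k$ for some $k$.
\end{thm}
\Proof
Let $z'=z_1'$. The sets $\Reach(z_k)$ have size at most $\omega$, and they are distinct, since their greatest members are distinct. By the sunflower lemma of Erd\H{o}s and Rado~\cite{er}, if $M$ is large enough in terms of $t,\omega$, then there are $\omega+t2^\omega+2$ of these sets whose pairwise intersections all equal the same set $S$. For each corresponding $k$, every member of $S$ is at most $z_k$. Discarding at most one index, we obtain a set $I$ of more than $\omega+t2^\omega$ indices such that every member of $S$ is less than $z_k$, for all $k\in I$.

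For $k\in I$, let $\Omega_k$ be the set of vertices within distance $2r$ of $z_k$ in the graph $\Gamma\setminus S$.

\claim{1}{There exists $k\in I$ such that $\Omega_k\cap\Reach(z')=\emptyset$, and fewer than $t$ vertices of $S$ have a neighbour in $\Omega_k$.}
The sets $\Omega_k$ are pairwise disjoint. Otherwise there would be a walk of $\Gamma\setminus S$ of length at most $4r$ between $z_k,z_l$ for some $k\ne l$, and its least vertex would be in $\Reach(z_k)\cap\Reach(z_l)=S$. So at most $\omega$ of them meet $\Reach(z')$. Each $\Omega_k$ induces a connected subgraph, and $\Gamma$ has no $K_{t,t}$ minor. Hence, for each set of $t$ vertices of $S$, there are fewer than $t$ indices $k$ such that all these vertices have a neighbour in $\Omega_k$. Since $|S|\le\omega$ and $|I|>\omega+t2^\omega$, this proves (1).

\bigskip
Fix such a $k$, and write $Q,i,j,z,\Omega$ for $Q_k,i_k,j_k,z_k,\Omega_k$, where $Q$ is $x_0,\ldots,x_n$. A {\em gate} is a vertex of $S$ with a neighbour in $\Omega$. For each gate $g$ that lies in the shadow of some vertex of $H$, choose such a vertex $v_g$. Let $X$ consist of $x_i$ and these vertices $v_g$; so $|X|\le t$.

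Let $i^-\le i\le i^+$ be records of $Q$, and let $P$ be a walk of length at most $T\delta$ between $x_{i^-},x_{i^+}$. We must show that $P$ passes within $m\delta$ of $X$. If $i^+\le j$, then $\dist(x_{i^+},x_i)\le m\delta$, so we assume that $i^+>j$. The shadow of $Q[0,i^+]$ contains $z'$, and its least member is $\mu(x_{i^+})$. By \ref{shadow}, $\mu(x_{i^+})\in\Reach(z')$, and so $\mu(x_{i^+})\notin\Omega$.

The least member of the shadow of $Q[0,i]$ is $z$, so this shadow is disjoint from $S$. By \ref{shadow} it contains a path of length at most $r$ from $z$ to $\pi(x_{i^-})$. Continue this by a path of length at most $r$ from $\pi(x_{i^-})$ to $\mu(x_{i^+})$ within the shadow of $P$. The resulting walk has length at most $2r$ and ends outside $\Omega$, and so it meets $S$. Its first vertex $g$ in $S$ is a gate, and lies in the shadow of some vertex $p$ of $P$. By \ref{shadow} again, $\dist(p,v_g)\le 6h\delta\le m\delta$. This proves \ref{converge}.~\bbox

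A {\em plain piece} of a descending track $Q$ is a subwalk $Q[i,j]$, where $i<j$ are records of $Q$ and either
\begin{itemize}
\item[(A)] there is no record strictly between $i$ and $j$; or
\item[(B)] $j-i\le m\delta$ and $i$ is not pinched.
\end{itemize}
All the plain pieces, of all descending tracks, can be represented by one sparse family:

\begin{thm}\label{sparse}
There is an integer $N$, depending only on $t$ and $T$, and there are sets $\mathcal Q_1,\ldots,\mathcal Q_N$ of tracks, such that:
\begin{itemize}
\item for $1\le i\le N$, the members of $\mathcal Q_i$ are pairwise at distance more than $\delta$; and
\item for every plain piece of a descending track, with ends $u,v$ say, some member of $\mathcal Q_1\cup\cdots\cup\mathcal Q_N$ has ends within distance $7h\delta$ of $u$ and $v$ respectively.
\end{itemize}
\end{thm}
\Proof
The {\em label} of a plain piece from $u$ to $v$ is the pair $(\mu(u),\mu(v))$. For each label of a piece of kind (A), choose one piece $Q[i,j]$ of kind (A) with that label, and put $Q[i,j-1]$ in a set $\mathcal Q$. For each label of a piece of kind (B), choose one piece of kind (B) with that label, and put it in $\mathcal Q$. Vertices with the same value of $\mu$ have distance at most $6h\delta$, so $\mathcal Q$ satisfies the second bullet. Let $M$ be as in \ref{converge}.

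\claim{1}{For each $p\in V(H)$, at most $\omega^2+\omega M$ members of $\mathcal Q$ pass within $2\delta$ of $p$.}
Consider such a member, coming from a piece $Q[i,j]$ with label $(z,z')$. For kind (A), the shadows of $Q[i,j-1]$ and $Q[i,j]$ both contain $\pi(p)$, and their least members are $z$ and $z'$ respectively. By \ref{shadow}, $z,z'\in\Reach(\pi(p))$, and so there are at most $\omega^2$ possible labels. For kind (B), we have $z'\in\Reach(\pi(p))$ in the same way, and for each $z'$ there are fewer than $M$ possibilities for $z$, by \ref{converge}. This proves (1).

\bigskip
Let $N=(T+1)(\omega^2+\omega M)$. For each $Q\in\mathcal Q$ there are at most $T+1$ vertices of $Q$ such that every vertex of $Q$ is within distance $\delta$ of one of them. By (1), fewer than $N$ other members of $\mathcal Q$ are within distance $\delta$ of $Q$. So $\mathcal Q$ can be partitioned into $N$ sets satisfying the first bullet. This proves \ref{sparse}.~\bbox

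\section{Combining the scales}

\noindent{\bf Proof of \ref{sandwich}.}\ \
We first choose the constants. Let $c$ be as in \ref{cells}, let $K=(t+1)c$ and $\theta=\vare/(K+2)$, and let $m$ be an even integer with $m\ge 100h\kappa^2/\theta$. Let $T=m^{2+(t+1)(c+3)}$, and let $N$ be as in \ref{sparse}. Since $N$ does not depend on $\delta$, we may now choose an integer $\delta\ge 4N9^NC/\vare$. We use the definitions of the previous section with these values of $m,T,\delta$.

For $j\ge 0$, define
$$\eta_j=m^{2+j(c+3)}\delta,\qquad \Lambda_j=m^{c+1}\eta_j,\qquad \ell_j=m\Lambda_j.$$
Thus $\eta_{j+1}=m\ell_j$ and $\eta_{t+1}=T\delta$. For $0\le j\le t$, apply \ref{cells} with $\Lambda=\Lambda_j$, and call the resulting cells {\em $j$-cells}. Each $k\in\{1,\ldots,K\}$ can be written uniquely as $k=jc+i$ with $0\le j\le t$ and $1\le i\le c$. We define $\rho_k=m^i\eta_j$, and say that the $j$-cells of colour $i$ have {\em type $k$}. Let $\rho_0=m\delta$. Then, for $k=jc+i$,
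$$\rho_k/m\ge \max(\rho_{k-1},\eta_j)\qquad\text{and}\qquad m\rho_k\le\Lambda_j.$$
Choose a vertex $y_U$ in each cell $U$. If $U$ is a $j$-cell and $q\in U$, we say that $q$ {\em guards} a vertex $u$ (for $U$) if every walk of length at most $\ell_j/2$ from $u$ to $y_U$ passes within $\eta_j$ of $q$.

\claim{1}{There is a $(1,\kappa\rho_K)$-safe weighting $w\le b$ with the following properties, where
$$\ex(u,v)=d_w(u,v)-(1+\vare)d(u,v)+2C.$$
First, if $u,v$ are the ends of a plain piece, then $\ex(u,v)\le 48hW\delta$. Second, if $U$ is a cell of type $k$, and $q\in U$ guards $u$, and $\dist(u,q)\le\rho_k$, then $\ex(u,q)\le(\kappa^2+1)\rho_k/m$.}
Start with $b$, and treat the sets $\mathcal Q_1,\ldots,\mathcal Q_N$ of \ref{sparse} in turn. At the $i$th step, apply \ref{onetrack} to the current weighting and each member of $\mathcal Q_i$ separately, and combine the results by \ref{patch}, with $\Lambda=\delta$. This turns a $(\lambda,9^{i-1}C)$-safe weighting into a $(\lambda-\vare/(2N),9^iC)$-safe one, since $2\cdot 9^iC/\delta\le\vare/(2N)$. We obtain a $(1+\vare/2,\delta)$-safe weighting $w_0\le b$ such that $d_{w_0}(y,z)\le(1+\vare)d(y,z)+4C$ whenever $y,z$ are the ends of one of these tracks. Moving one end by distance at most $7h\delta$ changes each of $d,d_{w_0}$ by at most $7hW\delta$. So if $u,v$ are the ends of a plain piece, then
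$$d_{w_0}(u,v)\le(1+\vare)d(u,v)+42hW\delta+4C.$$
Since $C\le\delta$, the first property holds for every weighting $w\le w_0$.

Let $\lambda_k=1+\vare/2-k\theta/2$; so $\lambda_K\ge1$. For $k=1,\ldots,K$ we construct a $(\lambda_k,\kappa\rho_k)$-safe weighting $w_k\le w_{k-1}$, as follows. Let $k=jc+i$, and let
$$D=\kappa\rho_k/m,\qquad \rho=\rho_k,\qquad R=6h\Lambda_j.$$
Then $w_{k-1}$ is $(\lambda_{k-1},D)$-safe, and $C\le D\le\rho\le R$. Apply \ref{guard} to $w_{k-1}$ and each cell $U$ of type $k$ separately, with $y=y_U$. The sets inside which changes are made are pairwise at distance more than $\Lambda_j-2\kappa\rho_k\ge\Lambda_j/2$. So we can combine the results by \ref{patch}, losing at most $4\kappa\rho_k/\Lambda_j\le\theta/2$ from $\lambda_{k-1}$. This defines $w_k$.

Let $w=w_K$. Since $D\ge\eta_j$ and $\kappa R\le\ell_j/2$, the second bullet of \ref{guard} applies to each pair $u,q$ as in the second property, and gives $d_w(u,q)\le(1+\vare)d(u,q)+\kappa^2\rho_k/m$. Since $2C\le\rho_k/m$, this proves (1).

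\bigskip
We will show that this weighting satisfies the theorem. The term $2C$ was included so that $\ex$ is {\em subadditive} along tracks: if $u,v,z$ occur in this order on a track, then $\ex(u,z)\le\ex(u,v)+\ex(v,z)$. For (2) and (3), fix a descending track $x_0,\ldots,x_n$.

\claim{2}{For each pinched record $p$ there exists $j\in\{0,\ldots,t\}$ with the following property. For all records $p^-\le p\le p^+$ with $p-p^-\le\ell_j$, every walk of length at most $\ell_j$ between $x_{p^-},x_{p^+}$ passes within $\eta_j$ of $x_p$.}
Let $X$ be as in the definition of ``pinched''. Since $|X|\le t$, there exists $j\in\{0,\ldots,t\}$ such that no $v\in X$ satisfies $\eta_j/2\le\dist(v,x_p)<\eta_{j+1}/2$. A walk as in (2) stays within distance $2\ell_j$ of $x_p$, and passes within $m\delta$ of some $v\in X$. Hence $\dist(v,x_p)\le 2\ell_j+m\delta<\eta_{j+1}/2$, and therefore $\dist(v,x_p)<\eta_j/2$. Since $m\delta\le\eta_j/2$, this proves (2).

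\bigskip
For each pinched record $p$, choose $j$ as in (2), and let the {\em type} of $p$ be the type of the $j$-cell containing $x_p$.

\claim{3}{Let $0\le k\le K$, and let $s\le s'$ be records such that every pinched record strictly between them has type at most $k$. Then $\ex(x_s,x_{s'})\le(k+1)\theta(s'-s)+\rho_k$.}
We use induction on $k$, and may assume that $s<s'$. Suppose first that $k=0$, so no record strictly between $s,s'$ is pinched. We move from $s$ to $s'$ through records. The first move is to the next record after $s$. After that, from a record $p<s'$, we move to the last record in $(p,\min(p+m\delta,s')]$ if there is one, and otherwise to the next record after $p$. Each move traverses a plain piece. Apart from the first move, every two consecutive moves advance by more than $m\delta$ in total. So there are at most $2(s'-s)/(m\delta)+2$ moves, and by (1) and subadditivity,
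$$\ex(x_s,x_{s'})\le 48hW\delta\left(\frac{2(s'-s)}{m\delta}+2\right)\le\theta(s'-s)+\rho_0.$$

Now let $k=jc+i\ge1$. Divide the records of type $k$ strictly between $s,s'$ into {\em runs}, as follows: take the first such record $p$ that is not yet in a run, let the next run consist of all such records in $[p,p+\rho_k]$, and repeat. The number $\nu$ of runs is at most $(s'-s)/\rho_k+1$.

Let $p_1<\cdots<p_g$ be a run. The vertices $x_{p_1},\ldots,x_{p_g}$ lie in $j$-cells of the same colour, and are pairwise within distance $\rho_k\le\Lambda_j$, so they all lie in one such cell $U$. Each $x_{p_l}$ guards at least one of $x_{p_1},x_{p_g}$. For if not, there are walks of length at most $\ell_j/2$ from both these vertices to $y_U$ that do not pass within $\eta_j$ of $x_{p_l}$, and together they contradict (2). Since $x_{p_1}$ guards itself, we may choose $l$ maximum such that $x_{p_l}$ guards $x_{p_1}$. If $l<g$ then $x_{p_{l+1}}$ guards $x_{p_g}$. So the second property in (1) applies to the ends of the interval $[p_1,p_l]$; and if $l<g$, it applies to the ends of $[p_{l+1},p_g]$, and there is no record of type $k$ strictly between $p_l$ and $p_{l+1}$.

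In this way $[s,s']$ is divided into at most $2\nu$ intervals to which (1) applies, and at most $2\nu+1$ intervals to which the inductive hypothesis applies. Since $\rho_{k-1}\le\rho_k/m$, subadditivity gives
$$\ex(x_s,x_{s'})\le k\theta(s'-s)+(4\nu+1)(\kappa^2+1)\rho_k/m.$$
But $(4\nu+1)\rho_k\le 4(s'-s)+5\rho_k$, and $5(\kappa^2+1)/m\le\theta\le1$. This proves (3).

\claim{4}{If $x_0,\ldots,x_n$ is any track with $n\le T\delta$, then $\ex(x_0,x_n)\le(K+1)\theta n+3\rho_K$.}
Let $p$ and $p'$ be the first and last indices at which $\mu$ takes its least value on the track. Then $x_0,\ldots,x_p$ and $x_n,x_{n-1},\ldots,x_{p'}$ are descending tracks, and we apply (3) to each, with $k=K$. Also $\dist(x_p,x_{p'})\le 6h\delta$, and so $\ex(x_p,x_{p'})\le 6hW\delta+2C\le\rho_K$. By subadditivity, this proves (4).

\bigskip
Finally, let $u,v\in V(H)$, and take a track between them. Its length $n$ is at most $d(u,v)+C$. Divide it into at most $n/(T\delta)+1$ tracks of length at most $T\delta$. Since $T\delta=m^3\rho_K$, it follows from (4) that
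$$\ex(u,v)\le(K+1)\theta n+3n/m^3+3\rho_K\le\vare n+3\rho_K.$$
Hence $d_w(u,v)\le(1+2\vare)d(u,v)+3\rho_K$. Since $w$ is $(1,\kappa\rho_K)$-safe, we may take $C'=\kappa\rho_K$, which depends only on $t,W,C,\vare$. This proves \ref{sandwich}.~\bbox

\section{Making the error sublinear}

Let us say that a pseudometric $d$ is {\em $C$-geodesic} if for all $u,v$ there is a sequence $u=v_0,\ldots,v_n=v$ such that $d(v_i,v_j)$ differs from $|i-j|$ by at most $C$, for all $i,j$. We begin by putting \ref{sandwich} in a form that does not mention tracks.

\begin{thm}\label{between}
For all integers $t,W,C\ge1$ and all $0<\alpha<\beta<\gamma\le2$ there exists $C'$ with the following property. Let $H$ be connected with no $K_t$ minor, and let $d$ be a $C$-geodesic pseudometric on $V(H)$ with $2d\le W\dist_H$. Let $a,b:E(H)\to\{1,\ldots,W\}$ satisfy
$$a\le b,\qquad d_a\le\alpha d+C,\qquad d_b\ge\gamma d-C.$$
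Then there is an integer-valued $w$ with $a\le w\le b$ and $\beta d-C'\le d_w\le\gamma d+C'$.
\end{thm}
\Proof
Choose an integer $m\ge1$ with $\alpha(m+C)+C\le\beta m$, and let $A=4Wm+C$. We claim that $(H,\beta d,a)$ is a $(W,6A)$-frame. Let $u\ne v$, and let $v_0,\ldots,v_n$ be as in the definition of ``$C$-geodesic''. For each $k\ge0$ with $km<n$, let $P_k$ be a path of least $a$-weight from $v_{km}$ to $v_{\min(km+m,n)}$. Then $a(P_k)\le\beta m$, and so every vertex $x$ of $P_k$ satisfies $d(x,v_{km})\le 2Wm$. Concatenate these paths. If $x\in V(P_k)$ and $x'\in V(P_{k'})$ with $k\le k'$, then $d(x,x')$ differs from $(k'-k)m$ by at most $A$, and the part of the walk between them has $a$-weight at most $(k'-k+1)\beta m$. Both conditions for a track follow, for the pseudometric $\beta d$ and the constant $6A$, as claimed.

Choose $\vare\in(0,1]$ with $(1+2\vare)\beta\le\gamma$. Then $b$ is a $(1+\vare,6A)$-safe weighting for this frame, and the result follows from \ref{sandwich}. This proves \ref{between}.~\bbox

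Next we prove the main theorem in the case when $\phi$ shrinks distances.

\begin{thm}\label{shrunk}
For all integers $L,C,t\ge1$ there exist $W$ and a sublinear function $\sigma$ with the following property. Let $\phi$ be an $(L,C)$-quasi-isometry from a graph $G$ to a connected graph $H$ with no $K_t$ minor, such that $\dist_H(\phi(u),\phi(v))\le\dist_G(u,v)/2+C$ for all $u,v\in V(G)$. Then there exists $w:E(H)\to\{1,\ldots,W\}$ such that for all $u,v\in V(G)$,
$$|d_w(\phi(u),\phi(v))-\dist_G(u,v)|\le\sigma(\dist_G(u,v)).$$
\end{thm}
\Proof
For each $y\in V(H)$ choose $\psi(y)\in V(G)$ with $\dist_H(\phi(\psi(y)),y)\le C$, and define $d(y,y')=\dist_G(\psi(y),\psi(y'))$. Let $B=LC+C$ and $W=2(L(2C+1)+C)$. Then $\dist_G(\psi(\phi(v)),v)\le B$ for all $v\in V(G)$, and
$$2d\le W\dist_H,\qquad \dist_H\le d/2+3C.$$
Moreover $d$ is $(2B+2)$-geodesic: given $y,y'$, take a shortest path $p_0,\ldots,p_n$ of $G$ from $\psi(y)$ to $\psi(y')$, and use the sequence $y,\phi(p_0),\ldots,\phi(p_n),y'$. Let $\theta_k=4^{-k}/2$ for $k\ge0$.

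\claim{1}{There are constants $C_k$, depending only on $k,L,C,t$, and integer-valued functions on $E(H)$
$$1=a_0\le a_1\le a_2\le\cdots\le b_2\le b_1\le b_0=W,$$
such that $d_{a_k}\le(1-\theta_k)d+C_k$ and $d_{b_k}\ge(1+\theta_k)d-C_k$ for all $k\ge0$, and
$d_{a_k}\ge(1-2\theta_k)d-C_k$ and $d_{b_k}\le(1+2\theta_k)d+C_k$ for all $k\ge1$.}
The constant functions $a_0,b_0$ satisfy this with $C_0=3C$. Given $a_k,b_k$, obtain $b_{k+1}$ by applying \ref{between} to $a_k,b_k$, with
$$(\alpha,\beta,\gamma)=(1-\theta_k,\ 1+\theta_{k+1},\ 1+2\theta_{k+1}).$$
Then obtain $a_{k+1}$ by applying \ref{between} to $a_k,b_{k+1}$, with
$$(\alpha,\beta,\gamma)=(1-\theta_k,\ 1-2\theta_{k+1},\ 1-\theta_{k+1}).$$
This proves (1).

\bigskip
Let $w(e)=\max_k a_k(e)$ for each edge $e$. Then $a_k\le w\le b_k$, and so $|d_w-d|\le 2\theta_kd+C_k$, for every $k\ge1$. Since $d(\phi(u),\phi(v))$ differs from $\dist_G(u,v)$ by at most $2B$, we may take
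$$\sigma(x)=\inf_{k\ge1}\big(2\theta_k(x+2B)+C_k+2B\big),$$
and this is sublinear because $\theta_k\to0$. This proves \ref{shrunk}.~\bbox

\noindent{\bf Proof of \ref{main} and \ref{classes}.}\ \
Let $\phi$ be an $(L,C)$-quasi-isometry from $G$ to $H$. It gives a bijection between the components of $G$ and those of $H$, so we may assume that both graphs are connected. We may also assume that $L,C$ are positive integers. Let $(\Gamma,\pi)$ be a $\delta$-sketch of $H$ as in \ref{sketch}, where $\delta=hL$. For all $x,y\in V(H)$,
$$\dist_\Gamma(\pi(x),\pi(y))\le h\left\lceil\frac{\dist_H(x,y)}{2\delta}\right\rceil\le\frac{\dist_H(x,y)}{2L}+h.$$
It follows from this and the definition of a sketch that $\pi\circ\phi$ is a quasi-isometry from $G$ to $\Gamma$ satisfying the hypotheses of \ref{shrunk}, with constants that depend only on $L,C,t$. Let $W,\sigma$ and $w':E(\Gamma)\to\{1,\ldots,W\}$ be given by \ref{shrunk}.

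Replace each edge $e$ of $\Gamma$ by a path of length $w'(e)$. Every vertex of this subdivision is within bounded distance of the image of $\pi\circ\phi$, and this map changes each distance $n$ by at most $\sigma(n)$. So for every $\vare>0$ it is a $(1+\vare,C')$-quasi-isometry, with $C'$ depending only on $L,C,t,\vare$. This proves \ref{classes}.

If $H$ is locally finite, then $\Gamma$ is a contraction of $H$. For each edge $xy$ of $H$, let $w(xy)=0$ if $\pi(x)=\pi(y)$, and $w(xy)=w'(\pi(x)\pi(y))$ otherwise. Since the contracted sets are connected, $\dist_{(H,w)}(x,y)=\dist_{(\Gamma,w')}(\pi(x),\pi(y))$ for all $x,y\in V(H)$. This proves \ref{main}.~\bbox

\noindent{\bf Proof of \ref{string}.}\ \
Let $\lambda=\sqrt{1+\vare}$. By the theorem of~\cite{cctz,davies} quoted in the introduction, and \ref{classes}, there is a $(\lambda,C')$-quasi-isometry $\phi$ from $G$ to a finite planar graph, where $C'$ depends only on $\vare$. Give every edge of this planar graph weight $\lambda$, and add each $v\in V(G)$ as a new vertex, joined only to $\phi(v)$, by an edge of weight $C'/2$. The result is planar, and the distance in it between $u,v\in V(G)$ lies between $\dist_G(u,v)$ and $\lambda^2\dist_G(u,v)+(\lambda+1)C'$. This proves \ref{string}.~\bbox

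The graph $G$ was used only to supply a $C$-geodesic pseudometric, so \ref{main} and \ref{classes} remain true when $G$ is any geodesic metric space. When $G$ is the Euclidean plane and $H$ is the square grid, this is the ``squishy grid'' problem, where much better error terms are known~\cite{squishy,pach}. In our proof $\sigma(x)/x$ tends to zero very slowly, and it would be interesting to know whether $\sigma(x)=O(x^{1-\xi})$ is possible in \ref{main}, for some $\xi>0$ depending on $t$.

\section{An example}

\noindent{\bf Proof of \ref{example}.}\ \
Let $L>M^2$ be an integer. Given $C$, choose a multiple $n$ of $2L$ with $n>M(Mn/L+C)+C$, and an integer $\ell\ge Ln$ with $(\ell/L-C)/M>Mn+C$. Since free groups are residually finite, there is a finite group with generators $x,y$ in which no nonempty reduced word of length at most $3\ell$ is the identity. Let $H$ be its Cayley graph with generators $x,y$, and let $G$ be its Cayley graph with generators $x,y,x^L,y^L$. The identity map is an $(L,0)$-quasi-isometry from $G$ to $H$. Suppose that it is an $(M,C)$-quasi-isometry from $G$ to $(H,w)$.

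\claim{1}{If $P$ is a path of $H$ of length $n$, with ends $u,v$, then $d_w(u,v)=w(P)$.}
Certainly $d_w(u,v)\le Mn+C$. Since $H$ has girth more than $3\ell$, every other path of $H$ between $u,v$ has a subpath of length $\ell$. The ends of this subpath have distance $\ell$ in $H$, and so at least $\ell/L$ in $G$. Hence its weight is at least $(\ell/L-C)/M>Mn+C$. This proves (1).

\bigskip
Let $X$ and $Y$ be the average weights of the edges of $H$ corresponding to $x$ and to $y$. For each group element $g$, the distance in $G$ from $g$ to $gx^n$ is at most $n/L$. Using (1) and averaging over $g$, we find that $nX\le Mn/L+C$; and similarly $nY\le Mn/L+C$.

On the other hand, the distance in $G$ from $g$ to $g(xy)^{n/2}$ is $n$. This is because $(xy)^{n/2}$ is not a product of fewer than $n$ powers of $x$ and $y$ in the free group, and our group has no nontrivial relation of length at most $Ln+n$. Using (1) and averaging again gives
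$$n\le Mn(X+Y)/2+C\le M(Mn/L+C)+C,$$
contrary to the choice of $n$. This proves \ref{example}.~\bbox

\end{document}
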